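# Exotic Heavy Quarkonium Spectroscopy: How Negative Can the Effective Range of a Molecule Be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** With the spin of the $X(3872)$ measured, the choice between a molecule and a compact tetraquark rests largely on the effective range $r_0$. The theorems behind this test concern a single channel, whereas the $X$ couples to two nearby thresholds.

We prove coupled-channel bounds for local potentials of any shape and finite range. If the neutral diagonal potential is attractive, the closed-channel potentials stay above it, and the lowest state sits at threshold, then $r_0>-2L$ for any channel coupling. For the $X$ with isospin-symmetric forces, $L\simeq1.57$ fm. A sign condition on the coupling gives the optimal bound $r_0>-L$. Without that condition an explicit molecule violates the latter bound. We also treat finite scattering lengths and obtain exact inequalities for the charged and compact probabilities.

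*Keywords:* exotic states, hadron molecules, effective range

PACS Nos.: 14.40.Rt, 03.65.Nk

## 1. General Overview

Since 2003 the $X(3872)$ has been described both as a $D\bar D^*$ molecule and as a compact four-quark state. Faccini, Pilloni and Polosa [1] pointed to two findings that would exclude the molecule: $J^{PC}=2^{-+}$, or a width above that of the $D^*$. They also suggested, qualitatively, that the two pictures might merge at threshold.

LHCb has since established $J^{PC}=1^{++}$ [2], although a second nearby state is still discussed [3]. The width receives inelastic contributions, and molecular fits accommodate a value above that of the $D^*$ [4]. The search for a measurement able to exclude the molecule has therefore moved to the expansion

$$k\cot\delta=-\frac1a+\frac12r_0k^2+\dots$$

The available results are of three kinds.

- **One channel.** Smorodinsky [5] showed that an attractive potential with a shallow ground state has $r_0>0$, and Ref. [6] applied this to the $X$. Germani [7] has extended the theorem to a repulsive core.
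- **Coupled channels.** Baru et al. [8] showed that the theorem fails here. For point-like couplings of equal strength, the charged threshold adds $-1.57$ fm to $r_0$. Refs. [9,10] give $r_0\geq-1.57$ fm as the molecular bound. They obtain it from an auxiliary-field lineshape, in which the sign of the range term and the equality of the couplings are built in. Ref. [10] also checks it in an isosinglet $\delta$-shell model.
- **Compositeness.** Weinberg's relation [11] gives the compact probability $Z$ up to range corrections. These have been estimated, or computed for assumed forms of the amplitude [12].

We replace the model statements by inequalities valid for whole classes of Hamiltonians, with no expansion in the range. They give conditions under which $-1.57$ fm is a true bound, show that it can fail, and supply a bound that survives when it does.

## 2. Experimental overview

The $X$ lies at the $D^0\bar D^{*0}$ threshold, whose reduced mass is $\mu=966.6$ MeV. The $D^+D^{*-}$ threshold, with $\mu_1=968.7$ MeV, is higher by $\Delta=8.23$ MeV. Table 1 collects the present information on $r_0$.

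*Table 1. Effective range of the $X(3872)$.*

| Source | $r_0$ (fm) |
|---|---|
| LHCb Flatté fit [13,6] | $-5.34$ |
| Combined fit, charged-threshold term removed [4] | $-0.3^{+0.3}_{-0.9}$ |
| $\delta$-shell prediction, real part [10] | $-1.2$ to $-1.1$ |

The LHCb value corresponds to $a\simeq29$ fm. It is obtained at a fixed bare mass, and the data also allow much smaller $|r_0|$ [8]. We use it only as a benchmark.

## 3. Open Issues

Which values of $r_0$ can a molecule not produce? We state the answer, derive it, and then return to the $X$.

### 3.1 The X effective range problem

Consider an $S$-wave channel with reduced mass $\mu_0=\mu$ and threshold $\Delta_0=0$, which we call neutral. It is coupled to $N$ closed $S$-wave channels with thresholds $\Delta_i$ and reduced masses $\mu_i=m_i\mu\geq\mu$. Write the radial functions as $u$ and $\sqrt{m_i}\,v_i$, and put $\psi=(u,v)$. We also allow finitely many compact states with amplitudes $c_j$.

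With $k^2=2\mu E$ and $\psi(0)=0$, the Schrödinger equation is

$$-\psi''+W\psi-\sum_jc_jg_j=k^2M\psi,\qquad \nu_jc_j-\int g_j\cdot\psi\,dr=k^2c_j. \tag{1}$$

Here $\nu_j/2\mu$ are bare energies, $g_j(r)=(g_{j0},g_{jc})$ are real form factors, $M=\mathrm{diag}(1,M_c)$ with $M_c=\mathrm{diag}(m_i)$, and

$$W_{il}=2\sqrt{\mu_i\mu_l}\,\big(\Delta_i\delta_{il}+V_{il}(r)\big),\qquad W=\begin{pmatrix}U&w^T\\ w&W_c\end{pmatrix}.$$

The matrix $W$ is real and symmetric. Both $W$ and the $g_j$ are bounded and piecewise continuous. Beyond some radius $R$, the functions $U,w,g_j$ vanish and $W_c$ is diagonal.

Our hypotheses are the following.

- **(H1) Attraction:** $U(r)\leq0$.
- **(H2) No crossing:** $W_c(r)-U(r)\geq\lambda^2$ as a matrix for all $r$, with $\lambda>0$.
- **(H3) No deeper level:** there is exactly one bound state if $1/a>0$, and none if $1/a\leq0$.
- **(H4) Compact couplings:** $g_{j0}(r)\geq|g_{jc}(r)|$ and $g_j\not\equiv0$.

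Some statements use one more condition.

- **(S) Sign condition:** either (S1) $|w|\leq-U$, or (S2) the channel signs can be chosen so that all off-diagonal entries of $W$ are $\leq0$ and all components of the $g_j$ are $\geq0$.

For the $X$ in the isospin limit, the diagonal potentials are $(V_0+V_1)/2$ and the charge-exchange potential is $(V_0-V_1)/2$, where $V_I$ acts in isospin $I$. Then (H2) is automatic, with $\lambda^2=2\mu\Delta$. Condition (S1) says that both $V_I$ are attractive, and (S2) says that $V_0-V_1$ keeps one sign. Hypothesis (H4) covers compact states of either isospin with nodeless form factors.

Define

$$m=\max_i m_i,\qquad L=m/\lambda .$$

**Result 1 (molecules).** *Assume (H1)–(H3) and no compact states. Let $a\geq R+2L$, or $a\leq-2L$, or $1/a=0$.*

*i) For any coupling $w$,*

$$r_0>-\frac{2L}{1-L/a}\quad(1/a>0),\qquad r_0>-2L\quad(1/a\leq0). \tag{2}$$

*ii) If (S) holds, then*

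$$r_0>-L. \tag{3}$$

*For $1/a\geq0$ and $m<3/2$, this remains true with a repulsive core: $W\geq0$ on $(0,r_1)$, with (H1) and, if used, (S1) required only for $r>r_1$.*

*iii) The constant in (3) is optimal. Without (S), there are isospin-symmetric molecules obeying (H1)–(H3) with $r_0<-1.11\,L$.*

With no closed channels one may take $L\to0$. Part ii) then gives the lowest-state theorems of Refs. [5,7].

Next consider a normalized bound state with energy $-B=-\gamma^2/2\mu$. Its neutral, closed-channel and compact probabilities obey $P_0+P_c+Z=1$. For $r>R$ we have $u=Ae^{-\gamma r}$, and the neutral scattering amplitude has the pole term $-A^2/[2\mu(E+B)]$. Put

$$X_W=\frac{A^2}{2\gamma},\qquad \kappa=\sqrt{\lambda^2+\gamma^2},\qquad t=\frac{m\gamma}{\kappa}.$$

The number $X_W$ is Weinberg's zero-range estimate of $P_0$ from the residue.

**Result 2 (compact admixture).** *Assume (H1), (H2), (H4) and $t<1$. The ground state satisfies*

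$$P_c\leq tP_0, \tag{4}$$

$$1-X_W\frac{1+t}{1-t}\;\leq\; Z\;\leq\;1-X_We^{-2\gamma R}. \tag{5}$$

*If (S) holds, then also*

$$Z\geq1-X_W(1+t). \tag{6}$$

*For equal reduced masses, (4) and (6) are optimal at every $B$ and every $0<Z<1$.*

The equality $P_c/P_0=\gamma/\kappa$ for a zero-range isosinglet interaction is known [14]. The upper bound in (5) is the elementary counting of the exterior tail (cf. Ref. [15]). The new statements are (4) and the lower bounds on $Z$, none of which involves $R$.

### 3.2 The wave function

We treat the threshold and the pole together. Let $\Psi=(\psi,c)$ solve (1), with decaying closed channels and $u=\varphi$ for $r>R$.

- At threshold, $\gamma=0$, $\kappa=\lambda$, $\varphi=1-r/a$ and $y=\varphi'/\varphi$.
- At the pole, $\varphi=Ae^{-\gamma r}$ and $y=-\gamma$.

In both cases $y'=\gamma^2-y^2$ and $\kappa+y>0$ on $[0,R]$.

For $r>R$ we have $v_i''=(W_{ii}+m_i\gamma^2)v_i$, with a coefficient at least $\kappa^2$. By Sturm comparison, the decaying solution has $-v_i'/v_i\geq\kappa$. Let $K\geq\kappa$ be the diagonal matrix of these ratios at $R$.

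**A positive quadratic form.** For $F=(\chi,b)$, with $\chi=(\chi_0,\chi_c)\in H^1(0,R)$ and $\chi(0)=0$, define

$$\begin{aligned}Q(F)={}&\int_0^R\Big[|\chi'|^2+\chi\cdot(W+\gamma^2M)\chi-2\sum_jb_j\,g_j\cdot\chi\Big]dr\\&+\sum_j(\nu_j+\gamma^2)b_j^2-y(R)\chi_0(R)^2+\chi_c(R)\cdot K\chi_c(R).\end{aligned}$$

Call $F$ null if the associated bilinear form $Q(F,\cdot)$ vanishes. The null vectors are the solutions of (1) with $\chi_0'=y\chi_0$ and $\chi_c'=-K\chi_c$ at $R$. In particular, $\Psi$ is null.

We claim that $Q\geq0$. At the pole this is the variational principle: $Q(F)$ is the expectation value of $2\mu(H+B)$ for $F$ continued by decaying solutions.

At threshold, let $Q_0=Q+y(R)\chi_0(R)^2$. This is the infimum of $2\mu\langle H\rangle$ over continuations of $F$. It is approached with the decaying closed-channel solutions and the neutral tail $\chi_0(R)e^{-\epsilon(r-R)}$, $\epsilon\to0$. The number of negative directions of $Q_0$ therefore equals the number of bound states.

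Suppose $Q(F)<0$. Subtracting a multiple of $\Psi$, we may take $\chi_0(R)=0$. Then

$$Q_0(x_1F+x_2\Psi)=x_1^2\,Q(F)+x_2^2\,y(R)\,u(R)^2 .$$

This gives at least one bound state, and at least two when $1/a>0$, since then $y(R)<0$. Either conclusion contradicts (H3).

**Lemma 1.** *With a suitable overall sign, $u>0$ and $u\geq|v|$ on $(0,R]$, and $c_j\geq0$. Under (S2), also $v_i\geq0$.*

*Proof.* We use the Perron–Frobenius argument for a self-dual cone [16], choosing the Lorentz cone $\mathcal C=\{u\geq|v|\}$.

Take any null vector and split it as $\Psi=\Psi_+-\Psi_-$, as follows. Each $c_j$ is split into its positive and negative parts. Where $\psi\in\mathcal C$ set $\psi_-=0$, and where $-\psi\in\mathcal C$ set $\psi_+=0$. On the remaining set $\Omega=\{|u|<|v|\}$ put

$$\psi_\pm=\xi_\pm\,(1,\pm n),\qquad \xi_\pm=\tfrac12(|v|\pm u),\qquad n=v/|v| .$$

These are the projections of $\pm\psi$ on $\mathcal C$. The projection is Lipschitz, so $\psi_\pm\in H^1$.

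On $\Omega$, using $n\cdot n'=0$ and (H2),

$$\psi_+'\cdot\psi_-'=-\xi_+\xi_-|n'|^2\leq0,$$

$$\psi_+\cdot(W+\gamma^2M)\psi_-=\xi_+\xi_-\big[U+\gamma^2-n\cdot(W_c+\gamma^2M_c)n\big]\leq-\lambda^2\xi_+\xi_- .$$

The coupling $w$ has cancelled. Outside $\Omega$ both products vanish almost everywhere.

The boundary cross term is either zero or $-\xi_+\xi_-(y+n\cdot Kn)\leq0$. The cross terms containing $g_j$ are $\leq0$ by (H4), because two vectors of $\mathcal C$ have a nonnegative scalar product. Since $Q(\Psi,\Psi_-)=0$,

$$0\leq Q(\Psi_-)=Q(\Psi_+,\Psi_-)\leq-\lambda^2\int_\Omega\xi_+\xi_-\,dr .$$

Hence $\Omega$ is empty, so every null vector has $|u|\geq|v|$. Moreover $Q(\Psi_-)=0$, so $\Psi_-$ is itself null.

Now consider a null vector with values in $\mathcal C$ and $c_j\geq0$. Equation (1) gives $u''\leq Cu$ for some constant $C$. A zero of $u\geq0$ in $(0,R]$ is also a zero of $u'$; at $R$ this follows from the boundary condition. Gronwall's inequality then forces $u\equiv0$. This implies $v\equiv0$ and, by (1) and (H4), $c=0$. Such a null vector thus either vanishes or has $u>0$ on $(0,R]$.

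Choose the sign of $\Psi$ so that $u(R)\geq0$. Then $\psi_-(R)=0$, so $\Psi_-=0$, and $\Psi=\Psi_+$ has $u>0$.

Under (S2), split $\Psi$ instead into componentwise positive and negative parts. All cross terms are again $\leq0$, so the negative part is null. Its neutral component is zero, so its closed components are zero too. ∎

**Lemma 2.** *Let $\alpha=u'-yu$, with $\alpha=0$ for $r\geq R$, and let $\beta=v'+\kappa v$. Then*

$$J\equiv u\alpha-v\cdot\beta\geq0\qquad\text{for all } r. \tag{7}$$

*Proof.* For $r\geq R$ this follows from $-v_i'/v_i\geq\kappa$. For $r<R$, direct differentiation gives

$$J'=\alpha^2-|\beta|^2+u(u''-\gamma^2u)-v\cdot(v''-\kappa^2v).$$

When (1) is inserted, $w$ cancels once more:

$$J'=\alpha^2-|\beta|^2+Uu^2-v\cdot(W_c+\gamma^2M_c-\kappa^2)v-\sum_jc_j\,(ug_{j0}-v\cdot g_{jc}).$$

The sum is nonnegative by Lemma 1 and (H4). By (H2), the two potential terms together are at most $U(u^2-|v|^2)$, which is $\leq0$ by (H1). Finally $|\beta|\geq|v\cdot\beta|/u$. Therefore

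$$J'\leq\alpha^2-\frac{(v\cdot\beta)^2}{u^2}=hJ,\qquad h=\frac{u\alpha+v\cdot\beta}{u^2}.$$

The function $h$ is continuous on $(0,R]$. Thus $J(r)\exp\int_r^Rh$ is nonincreasing. It is nonnegative at $R$, and hence on all of $(0,R]$. ∎

**Two consequences.** Put $\sigma=u^2-|v|^2$. On $(0,R)$,

$$\Big(\frac{\sigma}{\varphi^2}\Big)'=\frac{2}{\varphi^2}\Big[J+(\kappa+y)|v|^2\Big]\geq0,\qquad\text{so}\qquad\sigma\leq\varphi^2. \tag{8}$$

Under (S), Lemma 1 gives

$$(\varphi u'-u\varphi')'=\varphi\Big(Uu+w\cdot v-\sum_jc_jg_{j0}\Big)\leq0 .$$

The Wronskian vanishes at $R$, so $u/\varphi$ is nondecreasing and

$$u\leq\varphi\qquad\text{under (S).} \tag{9}$$

Lemma 1 did not use (H1). At a given radius, (7)–(9) use (H1) and (S1) only at larger radii.

### 3.3 Molecules

We now prove Result 1. Let $\psi_k$ be the solution at momentum $k$. Integrate the identity $(\psi_k\cdot\psi'-\psi_k'\cdot\psi)'=k^2\psi_k\cdot M\psi$, subtract its analogue for the free neutral waves, and let $k\to0$. This gives Bethe's formula [17] in coupled-channel form:

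$$r_0=2\int_0^R(\varphi^2-u^2)\,dr-2\int_0^\infty v\cdot M_cv\,dr. \tag{10}$$

Let $I=\int_0^\infty|v|^2dr$. Integrating (7) over $(0,\infty)$, and using $2\int_0^Ry\varphi^2dr=\varphi(R)^2-1$, we find

$$2\lambda I\leq1+2\int_0^Ry\,(\varphi^2-u^2)\,dr. \tag{11}$$

**i) Arbitrary coupling.** Since $\varphi^2-u^2=\varphi^2-\sigma-|v|^2$ and $m\geq1$, Eq. (10) implies

$$r_0\geq2\int_0^R(\varphi^2-\sigma)\,dr-4mI. \tag{12}$$

The integrand is nonnegative by (8), and it equals 1 at the origin.

If $1/a\leq0$, then $0\leq y<1/(2L)$ for $r>0$. Use $\varphi^2-u^2\leq\varphi^2-\sigma$ in (11) and insert the result in (12):

$$r_0\geq-2L+2\int_0^R(1-2Ly)(\varphi^2-\sigma)\,dr>-2L .$$

If $1/a>0$, then $y=-1/(a\varphi)$, and (7) and (8) give

$$2|v|^2\leq\frac{\varphi^3}{\lambda\varphi-1/a}\Big(\frac\sigma{\varphi^2}\Big)'\leq\frac1{\lambda-1/a}\Big(\frac\sigma{\varphi^2}\Big)' .$$

The last step holds because the prefactor increases with $\varphi$ when $\lambda a\varphi\geq3/2$, while here $\lambda a\varphi\geq2$ and $\varphi\leq1$. In the exterior,

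$$2\int_R^\infty|v|^2dr\leq\frac{|v(R)|^2}{\lambda}\leq\frac{1-\sigma(R)/\varphi(R)^2}{\lambda-1/a}.$$

Adding the two regions gives $2I\leq1/(\lambda-1/a)$. Together with (12) and $1/\lambda\leq L$, this proves (2).

**ii) With the sign condition.** Equations (9)–(11) give

$$r_0\geq-L+2\int_0^R(1-Ly)(\varphi^2-u^2)\,dr>-L .$$

With a core and $1/a\geq0$, integrate (7) from $r_1$ instead. Since $y\leq0$ and $u\leq\varphi$ on $(r_1,R)$,

$$2\lambda\int_{r_1}^\infty|v|^2dr\leq\varphi(r_1)^2-\sigma(r_1)\leq1 .$$

The region $r>r_1$ thus contributes at least $-L$ to (10).

Inside the core $\psi\cdot\psi''=\psi\cdot W\psi\geq0$, so $|\psi|$ is convex. Also $\psi(0)=0$ and $|\psi(r_1)|^2\leq2\varphi(r_1)^2$. Hence

$$\int_0^{r_1}\psi\cdot M\psi\,dr\leq\frac{2m}{3}\,r_1\,\varphi(r_1)^2<\int_0^{r_1}\varphi^2dr ,$$

and the core contributes positively.

**iii) Optimality and a counterexample.** Take $N=1$, $m=1$ and units $\lambda=L=1$, with

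$$W=\begin{pmatrix}0&0\\0&1\end{pmatrix}-p\,\delta(r-d)\begin{pmatrix}1&1\\1&1\end{pmatrix}+q\,\delta(r-1)\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

This is an isosinglet well at a small radius $d$, plus a pure charge-exchange shell of the opposite sign.

Let $G(r,r')=e^{-r_>}\sinh r_<$, where $r_<$ and $r_>$ are the smaller and larger of $r,r'$. The functions

$$u=\frac{1+\varepsilon}{d}\min(r,d)-\varepsilon\min(r,1),\qquad v=\frac{1+\varepsilon}{d}\,G(r,d)-q\,G(r,1)$$

solve (1) at threshold with $1/a=0$, provided

$$\varepsilon=q\,v(1),\qquad p=\frac{1+\varepsilon}{d\,[u(d)+v(d)]}.$$

As $d\to0$, the first condition and Eq. (10) become

$$\varepsilon=\frac{qe^{-1}-\tfrac12q^2(1-e^{-2})}{1-qe^{-1}},$$

$$r_0=-2\varepsilon-\tfrac23\varepsilon^2-(1+\varepsilon)^2+2q(1+\varepsilon)e^{-1}-\tfrac12q^2(1-3e^{-2}).$$

For $q=0$, condition (S1) holds and $r_0\to-1$. For $q=1/3$ one finds $\varepsilon\simeq0.0850$ and $r_0\simeq-1.119$.

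It remains to check the hypotheses. For both values of $q$ and small $d$, the function $v$ is proportional to $\sinh r$ below $d$ and decreases on $(d,1)$ to $v(1)>0$. It is therefore positive. Also $u>v$ on $(0,1]$, because $G(r,d)<\min(r,d)$ and $qG(r,1)\geq qr/e\geq\varepsilon r$. Thus $p>0$, and (H1) and (H2) hold.

For (H3), pass to the components $\chi_\pm=(u\pm v)/\sqrt2>0$. In this basis the off-diagonal entries of $W$ and of the boundary matrix are negative. Integration by parts writes $Q(\chi_+h_+,\chi_-h_-)$ as

$$\int_0^R\big(\chi_+^2h_+'^2+\chi_-^2h_-'^2\big)\,dr$$

plus bulk and boundary terms that are nonnegative multiples of $(h_+-h_-)^2$. So $Q\geq0$. Then $Q_0$ has no negative direction for $1/a\leq0$ and exactly one for $1/a>0$, which is (H3).

Finally, replace the shells by narrow square profiles. The solutions converge as the widths shrink, so $u>|v|$ persists, while $1/a$ and $r_0$ change arbitrarily little. The same checks then apply to these bounded potentials. ∎

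### 3.4 Tetraquarks

We now prove Result 2. At the pole,

$$J=\tfrac12\sigma'+\gamma u^2-\kappa|v|^2$$

for all $r$, and $\sigma$ vanishes at zero and at infinity. Integrating (7) gives $\kappa I\leq\gamma P_0$. Since $P_c\leq mI$, this proves (4), and therefore

$$1-Z\leq(1+t)P_0 .$$

The inequality $\sigma\leq\varphi^2$ also holds for $r>R$. Integrating it gives $(1-t)P_0\leq P_0-I\leq X_W$, which proves the lower bound in (5). Under (S), Eq. (9) gives $P_0\leq X_W$, which proves (6). The upper bound in (5) is the statement $1-Z\geq\int_R^\infty u^2dr$.

For optimality take $N=1$, $m=1$ and $W=\mathrm{diag}(0,\lambda^2)$. Add one compact state with constant $g\propto(1,1)$ on $(0,R)$. There is at most one bound state, and the bare energy and coupling strength can be chosen to give any $B$ and $0<Z<1$.

As $R\to0$, we have $u\to Ae^{-\gamma r}$ and $v\to Ae^{-\kappa r}$ in $L^2$. Hence $P_0\to X_W$ and $P_c\to tX_W$, which saturates (4) and (6). ∎

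### 3.5 Tetraquarks and molecules

For the two channels of the $X$, we have $m=1.002$ and

$$L=1.57\ \text{fm}\times\sqrt{\Delta/\Delta_{\min}},\qquad\Delta_{\min}=\inf_r\big[\Delta+V_{11}(r)-V_{00}(r)/m\big].$$

Exact isospin symmetry is therefore unnecessary. A common diagonal potential 500 MeV deep lowers $\Delta_{\min}$ by 1.1 MeV. A further 2 MeV of Coulomb attraction still leaves $L<2$ fm. Table 2 evaluates the bounds.

*Table 2. Lower bounds on $r_0$ for a molecular $X$, at $a=29$ fm and $R\leq25$ fm.*

| | $L=1.57$ fm | $L=2$ fm |
|---|---|---|
| With (S) | $-1.57$ fm | $-2.0$ fm |
| Any charge-exchange potential | $-3.3$ fm | $-4.3$ fm |

A confirmed $r_0=-5.34$ fm would exclude every molecule in these classes. A value slightly below $-1.57$ fm would not, since the example of Sec. 3.3 reaches about $-1.75$ fm.

The bounds also locate the point where the two pictures meet. A Flatté amplitude with equal couplings $\bar g$ has $r_0=-L-2/(\mu\bar g)$, taking $\Delta_{\min}=\Delta$ [8]. It always lies below $-L$, while the molecules obeying (S) always lie above. Their common boundary is the zero-range limit $\bar g\to\infty$. This is a precise counterpart, in terms of $r_0$, of the merging suggested in Ref. [1]. It also shows that such a fit can never return the effective range of one of these molecules, which supports the call of Refs. [9,10] for a wider parametrization.

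For the probabilities we again take $\Delta_{\min}=\Delta$, so that $t\simeq\sqrt{B/(B+\Delta)}$. With $B=0.16$ MeV [4], Eq. (4) limits the charged component to about 12%.

The LHCb benchmark has $\bar g=0.108$ and $B\simeq21$ keV [8]. Its residue gives

$$X_W=\frac{\bar g\mu/2\gamma}{1+\bar g\mu/2\gamma+\bar g\mu_1/2\kappa}\simeq0.85 .$$

If this residue were confirmed, Eq. (6) would require $Z\gtrsim0.10$ for any range of the forces. Under (S), range corrections can only raise $Z$ above its Flatté value. For $R\leq1.4$ fm, Eq. (5) would add $Z\lesssim0.22$.

The same analysis applies to the $T_{cc}^+$. With $\Delta_{\min}=1.41$ MeV and $B=0.36$ MeV, it gives $L\simeq3.8$ fm and $P_c\lesssim31\%$.

These results concern stable constituents and real, local $S$-wave forces. They do not include inelastic decays, tensor couplings, mixing with deeper charmonia, or on-shell pion exchange. The last is estimated to shift $\mathrm{Re}\,r_0$ by about $-0.2$ fm in one channel [18], but we have not bounded it. Hypotheses like (H1) and (H2) are needed, since a barrier or a weakly coupled closed-channel bound state can make $r_0$ arbitrarily negative (see e.g. Refs. [8,19]).

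## 4. Conclusions

We have extended Smorodinsky's theorem to coupled channels and turned Weinberg's relation into inequalities that are exact in the range. The lower bounds rest on two properties of the wave function: the neutral component dominates the closed ones at every radius, and the combination $J$ cannot become negative.

The value $-1.57$ fm, previously obtained in particular models, is the optimal bound for isospin-symmetric molecules obeying the sign condition. It fails for general charge exchange. In that case the best constant at threshold lies between $1.11L$ and $2L$, and its exact value remains open.

Present data do not decide the nature of the $X$. A lineshape measurement that leaves $r_0$ and the residue free could test all the molecules considered here at once.
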